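# Fibrational Initial Algebra-Final Coalgebra Coincidence: Arbitrary Fibrations, and How Much Stability Is Needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kori, Hasuo and Katsumata proved that least and greatest fixed points coincide in the fibre over an initial algebra. Their main theorem concerns fibred liftings along fibrations of complete lattices with stable chain colimits. We remove the lattice assumption and weaken fibredness to preservation of embeddings. The coincidence then holds exactly when the lifting has an initial algebra, which is automatic if the total category has chain colimits. We also settle whether stability is necessary. In general it is not: a strictly weaker condition suffices for fibrations of complete lattices. For embedding-preserving liftings along such fibrations it is necessary under amalgamation, or when substitution preserves joins of chains. Without either assumption, it is equivalent to a hereditary form of the coincidence. For fibred liftings of finitary functors, the coincidence always holds on measurable spaces but can fail on topological spaces.

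## 1 Introduction

**Induction and Coinduction in a Fibre.** A fibration $p\colon\mathbb E\to\mathbb B$ equips the objects of $\mathbb B$ with predicates, relations or other structure. A lifting $\dot F$ of a functor $F\colon\mathbb B\to\mathbb B$ describes how this structure passes through a datatype constructor. It thus gives a recursive specification over the initial algebra $\mu F$, which can be read inductively or coinductively. When the two readings agree, invariants can witness inductive properties.

**The IF/I Coincidence.** Kori, Hasuo and Katsumata [11] call this agreement the *IF/I coincidence*. Their main theorem [11, Thm. 4.4] establishes it when $F$ has an initial algebra and

- $p$ is a $\mathbf{CLat}_\wedge$-fibration over $\mathbf{Set}$;
- $\dot F$ is fibred;
- $p$ has stable chain colimits.

A variant [11, Thm. A.1] covers general fibrations between chain-cocomplete categories, under three further assumptions: the initial chain of $\dot F$ converges, $p$ preserves chain colimits, and substitution preserves chain colimits in the fibres. Neither theorem has a converse in [11]. All the non-stable fibrations given there already violate stability over the initial object.

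**Contribution: Fewer Hypotheses, and Converses.**

- We prove the coincidence for *arbitrary* fibrations, without the three further assumptions (Thm. 3.1). Convergence is needed only in the base, and fibredness and stability only along the base's initial chain. The coincidence is then *equivalent* to the existence of an initial $\dot F$-algebra. Both theorems of [11] are special cases.
- We replace stability by a strictly weaker condition on $\mathbf{CLat}_\wedge$-fibrations (Thm. 4.4). This refutes the unrestricted converse of [11, Thm. 4.4] (Prop. 4.5).
- We prove a necessary condition for all $\mathbf{CLat}_\wedge$-fibrations over $\mathbf{Set}$, and show that it is equivalent to stability in two broad classes (Thm. 5.2).
- We show that any such fibration has stable chain colimits *if and only if* the conclusion of [11, Thm. 4.4] holds for all subfibrations of its products with the fibrations of lattice-valued predicates and of relations (Thm. 5.3).

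**Related Work.** The closest results are those of [11], and our Lem. 3.2 refines the transfinite construction in [11, Lem. A.3]. Later work lifts initial algebras along posetal fibrations [14], constructs fixed points of fibred polynomial functors on containers [13], and compares initial algebras across adjunctions [12].

We use recursive coalgebras, which go back to Osius and Taylor; see [2]. That recursion guarded by a well-founded index has unique solutions is familiar from locally contractive functors [4] and well-founded functors on families [3].

The results of §4–5 parallel two facts about Banach's theorem. An incomplete metric space can have a fixed point for every contraction [6], whereas this property for all nonempty closed subspaces characterizes completeness [7]. Prop. 5.5 borrows from the latter the idea of a contraction that jumps to a later approximant. The lifting used there is a meet of tests, in the style of codensity liftings [9, 10].

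**Organization.** §2 fixes terminology. Sufficient conditions are proved in §3–4, and converses in §5. Applications follow in §6–7. Non-examples and some auxiliary proofs are in the appendices.

## 2 Preliminaries

We use the axiom of choice. Chains are indexed by ordinals and may be empty. A *non-successor* is $0$ or a limit ordinal.

### 2.1 Fibrations

See [8] for background. For a fibration $p\colon\mathbb E\to\mathbb B$, we write $\mathbb E_X$ for a fibre and $\bar f\colon f^*P\to P$ for a cartesian lifting. We use two standard facts.

- **(F1)** Parallel morphisms above the same base morphism are equal if they become equal after postcomposition with a cartesian morphism.
- **(F2)** If $g$ is cartesian, then $gf$ is cartesian iff $f$ is. A morphism above an isomorphism is cartesian iff it is invertible.

A *lifting* of $F\colon\mathbb B\to\mathbb B$ is a functor $\dot F\colon\mathbb E\to\mathbb E$ with $p\dot F=Fp$. It is *fibred* if it preserves cartesian morphisms. Over $\mathbf{Set}$, an *embedding* is a cartesian morphism above an injection. We say that $\dot F$ *preserves embeddings* if it sends them to cartesian morphisms.

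**Definition 2.1 (stability [11, Def. 4.1]).** A colimit $(\kappa_i\colon D_i\to X)_i$ in $\mathbb B$ is *stable* if $(\kappa_i^*P\to P)_i$ is a colimit in $\mathbb E$ for every $P\in\mathbb E_X$. The fibration *has stable chain colimits* if every chain in $\mathbb B$ has a stable colimit.

**Lemma 2.2.** *Let $D$ be a diagram in $\mathbb E$ that has a colimit, and let $(\kappa_i\colon pD_i\to K)_i$ be a colimit of $pD$. Then $D$ has a colimit cocone above $(\kappa_i)_i$.*

*Proof.* Let $(c_i\colon D_i\to C)_i$ be a colimit, and let $k\colon K\to pC$ satisfy $k\kappa_i=pc_i$. Write $c_i=\bar kd_i$ with $d_i$ above $\kappa_i$. By (F1) the $d_i$ form a cocone, so $d_i=sc_i$ for some $s\colon C\to k^*C$. The two colimit properties give $\bar ks=\mathrm{id}$ and $ps\circ k=\mathrm{id}$. Hence $k$ is invertible, and so is $\bar k$ by (F2). Thus $(d_i)_i$ is a colimit. ∎

In a *$\mathbf{CLat}_\wedge$-fibration*, fibres are complete lattices and substitution preserves meets. Each $f^*$ then has a left adjoint $f_*$. Over $\mathbf{Set}$ the total category is cocomplete [11, Prop. 2.4]. In that case we write $|P|$ for $pP$, and $P{\restriction}A$ for substitution along an inclusion $A\subseteq|P|$. A morphism $P\to Q$ is just a function $f$ with $P\le f^*Q$.

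Two examples are $d^\Omega$, whose fibres are the pointwise ordered sets $\Omega^X$ for a complete lattice $\Omega$, and $\mathbf{ERel}$, whose fibres are $\mathcal P(X\times X)$. Products of $\mathbf{CLat}_\wedge$-fibrations are taken fibrewise. A *subfibration* is a class of objects closed under substitution and all fibrewise meets.

### 2.2 Initial Chains and the IF/I Coincidence

We write $W_i=F^i0$ for the initial chain of $F$, and $\alpha_{i,j}\colon W_i\to W_j$ for its morphisms. Thus $\alpha_{i+1,j+1}=F\alpha_{i,j}$, and $W_\delta=\operatorname{colim}_{i<\delta}W_i$ for non-successors $\delta$. The chain *converges in $\lambda$ steps* if $\alpha_{\lambda,\lambda+1}$ is invertible. The inverse is then an initial algebra [1]. Conversely, the initial chain of a set functor with an initial algebra converges [15].

A coalgebra $\gamma\colon X\to FX$ is *recursive* if, for each algebra $a\colon FA\to A$, exactly one $h\colon X\to A$ satisfies $h=a\circ Fh\circ\gamma$.

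**Definition 2.3 (IF/I coincidence [11, Def. 3.1]).** The triple $(p,F,\dot F)$ satisfies the *IF/I coincidence* if

1. $F$ has an initial algebra $\beta\colon F(\mu F)\to\mu F$;
2. $\dot F$ has an initial algebra $\dot\beta\colon\dot F(\mu\dot F)\to\mu\dot F$ above $\beta$;
3. each $\dot F$-coalgebra above $\beta^{-1}$ has a unique vertical coalgebra morphism to $\dot\beta^{-1}$.

For a $\mathbf{CLat}_\wedge$-fibration, 2 and 3 together say that $(\beta^{-1})^*\dot F$ has exactly one fixed point in $\mathbb E_{\mu F}$ [11, Prop. 3.5].

The next lemma deals with the empty set. Its proof is in Appendix B.1.

**Lemma 2.4.** *Let $\dot F$ be an embedding-preserving lifting of a set functor $F$. There are a set functor $F'$ that preserves injections, and an embedding-preserving lifting $\dot F'$ of it, with the same categories of algebras as $F$ and $\dot F$. The IF/I coincidence holds for one pair iff it holds for the other. If $F$ is finitary, so is $F'$.*

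When a set functor preserves injections, all $\alpha_{i,j}$ are injective, and we regard $FA$ as a subset of $FX$ for $A\subseteq X$.

## 3 IF/I Coincidence for Arbitrary Fibrations

**Theorem 3.1 (coincidence for arbitrary fibrations).** *Let $p\colon\mathbb E\to\mathbb B$ be any fibration with chain-cocomplete base, and let $\dot F$ be a lifting of $F$. Assume:*

- **(H1)** *the initial chain of $F$ converges in $\lambda$ steps;*
- **(H2)** *$\dot F$ preserves cartesian morphisms above $\alpha_{i,\lambda}$ for $i<\lambda$;*
- **(H3)** *the colimit $W_\delta=\operatorname{colim}_{i<\delta}W_i$ is stable for each non-successor $\delta\le\lambda$.*

*Put $\beta=\alpha_{\lambda,\lambda+1}^{-1}$. Then every $\dot F$-coalgebra above $\beta^{-1}$ is recursive, and the following are equivalent.*

- **(a)** *$(p,F,\dot F)$ satisfies the IF/I coincidence.*
- **(b)** *$\dot F$ has an initial algebra.*
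- **(c)** *Some $\dot F$-coalgebra above $\beta^{-1}$ is invertible.*
- **(d)** *The colimits that define $\dot F^i0$ for $i\le\lambda$ exist.*

*When they hold, the initial chain of $\dot F$ converges in $\lambda$ steps. In particular, they hold if $\mathbb E$ is chain-cocomplete.*

Appendix A shows that the hypotheses cannot simply be omitted.

The proof cuts a coalgebra into stages. Let $\gamma\colon P\to\dot FP$ lie above $\beta^{-1}$. Put $P_i=\alpha_{i,\lambda}^*P$, with $P_\lambda=P$, and let $k_{i,j}\colon P_i\to P_j$ be the induced cartesian morphisms. By (H3), $P_\delta=\operatorname{colim}_{i<\delta}P_i$ for each non-successor $\delta\le\lambda$.

For $i<\lambda$, both $\gamma k_{i+1,\lambda}$ and $\dot Fk_{i,\lambda}$ lie above $\alpha_{i+1,\lambda+1}$. The latter is cartesian by (H2). So there is a unique vertical $\gamma_i\colon P_{i+1}\to\dot FP_i$ with
$$\dot Fk_{i,\lambda}\circ\gamma_i=\gamma\circ k_{i+1,\lambda}.\tag{1}$$
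Postcomposing with $\dot Fk_{j,\lambda}$ and using (F1), we obtain
$$\gamma_j\circ k_{i+1,j+1}=\dot Fk_{i,j}\circ\gamma_i\qquad(i\le j<\lambda).\tag{2}$$

**Lemma 3.2.** *Let $\eta\le\lambda+1$, and let $(B_i,b_{i,j})_{i\le j<\eta}$ be a chain in $\mathbb E$. Let $a_i\colon\dot FB_i\to B_{i+1}$, for $i+1<\eta$, be natural in $i$. Then there is a unique natural family $(h_i\colon P_i\to B_i)_{i<\eta}$ such that*
$$h_{i+1}=a_i\circ\dot Fh_i\circ\gamma_i.\tag{3}$$

*Proof.* We construct $h_j$ by recursion, maintaining $h_jk_{i,j}=b_{i,j}h_i$ for $i\le j$. For a non-successor $j$, these equations determine $h_j$ by the colimit property of $P_j$.

For $j=m+1$, equation (3) determines $h_j$. We check naturality by an inner induction on $i\le j$. For a non-successor $i$, the two sides agree after precomposition with each $k_{n,i}$, $n<i$, so they agree. For $i=n+1$, by (2) and the outer induction hypothesis,
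$$h_{m+1}k_{n+1,m+1}=a_m\,\dot F(h_mk_{n,m})\,\gamma_n=a_m\,\dot Fb_{n,m}\,\dot Fh_n\,\gamma_n=b_{n+1,m+1}h_{n+1}.\qquad∎$$

*Proof of Thm. 3.1.* **Recursiveness.** Fix an algebra $a\colon\dot FA\to A$. Apply Lem. 3.2 to the constant chain at $A$, with $a_i=a$ and $\eta=\lambda+1$. The natural families are exactly the $(hk_{i,\lambda})_i$ for $h\colon P\to A$. By (1), such a family satisfies (3) iff $h$ and $a\circ\dot Fh\circ\gamma$ agree after precomposition with every $k_{i+1,\lambda}$. This means that they are equal, since either $\lambda$ is a successor or $P=\operatorname{colim}_{i<\lambda}P_i$. Hence $\gamma$ is recursive.

**(a)⇒(b)** is immediate.

**(b)⇒(c).** The induced functor $\mathbf{Alg}(\dot F)\to\mathbf{Alg}(F)$ is a fibration for every lifting [11, Prop. 3.2]. Lem. 2.2, applied to the empty diagram, gives an initial $\dot F$-algebra above $\beta$. It is invertible by Lambek's lemma.

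**(c)⇒(a).** Let $\gamma$ be invertible. Its recursiveness says that $\gamma^{-1}$ is an initial algebra. Any coalgebra $\gamma'$ above $\beta^{-1}$ is recursive too. Applied to the algebra $\gamma^{-1}$, this gives a unique coalgebra morphism $\gamma'\to\gamma$. That morphism is vertical, because its projection is an endomorphism of the initial algebra $\beta$.

**(c)⇒(d).** If $\gamma$ is invertible, so is each $\gamma_i$, by (1) and (F2). Let $\delta\le\lambda$ be a non-successor, and suppose that the initial chain $A_i=\dot F^i0$ exists for $i<\delta$. Lem. 3.2, with $B_i=A_i$ and $a_i=\mathrm{id}$, gives a natural family $P_i\to A_i$. Its members are invertible, by (3) at successors and by the colimit properties elsewhere. Hence $(A_i)_{i<\delta}$ has the colimit $P_\delta$.

**(d)⇒(c), and convergence.** By Lem. 2.2 we can choose the initial chain $(A_i,\dot\alpha_{i,j})$ of $\dot F$ above that of $F$, up to stage $\lambda+2$.

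Put $\theta=\lambda+1$. Hypotheses (H1)–(H3) also hold for $\theta$. For (H2), note that a cartesian morphism above $\alpha_{i,\theta}$ is a cartesian morphism above $\alpha_{i,\lambda}$ followed by an isomorphism. We may therefore cut the coalgebra $\gamma=\dot\alpha_{\theta,\theta+1}$ on $P=A_\theta$ into stages $(P_i)_{i\le\theta}$.

Let $u_i\colon A_i\to P_i$ be the vertical morphism with $k_{i,\theta}u_i=\dot\alpha_{i,\theta}$. This family is natural by (F1). It satisfies $\gamma_iu_{i+1}=\dot Fu_i$, since both sides are vertical and give $\dot\alpha_{i+1,\theta+1}$ when followed by $\dot Fk_{i,\theta}$.

Lem. 3.2 gives a natural family $v_i\colon P_i\to A_i$ with $v_{i+1}=\dot Fv_i\circ\gamma_i$. Thus $v_{i+1}u_{i+1}=\dot F(v_iu_i)$. By induction, using the colimit property of $A_i$ at non-successors, $v_iu_i=\mathrm{id}$ for all $i\le\theta$. In particular, each $v_i$ is vertical.

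Since $u_\theta=\mathrm{id}$, also $v_\theta=\mathrm{id}$. Therefore
$$k_{i,\theta}=v_\theta k_{i,\theta}=\dot\alpha_{i,\theta}v_i=k_{i,\theta}u_iv_i,$$
and $u_iv_i=\mathrm{id}$ by (F1). So $u_\lambda$ is invertible. By (F2), so is $\dot\alpha_{\lambda,\lambda+1}=k_{\lambda,\theta}u_\lambda$. ∎

**Corollary 3.3.** *Let $p\colon\mathbb E\to\mathbf{Set}$ be any fibration with stable chain colimits. Let $F$ have an initial algebra, and let $\dot F$ be an embedding-preserving lifting. Then the IF/I coincidence holds iff $\dot F$ has an initial algebra. This is always the case when $\mathbb E$ is chain-cocomplete.*

*For finitary $F$, stability is needed only for the empty chain and for unions of $\omega$-chains of subsets.*

*Proof.* By Lem. 2.4 we may assume that $F$ preserves injections. Its initial chain then consists of injections and converges, in $\omega$ steps if $F$ is finitary. Apply Thm. 3.1. ∎

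## 4 IF/I Coincidence without Stable Chain Colimits

Throughout §4–5, $p$ is a $\mathbf{CLat}_\wedge$-fibration over $\mathbf{Set}$.

We say that $p$ has the *coincidence property* if the IF/I coincidence holds for every fibred lifting of every set functor with an initial algebra. It has the *strong coincidence property* if the same holds for all embedding-preserving liftings. Stability implies the former by [11, Thm. 4.4], and the latter by Cor. 3.3. To go beyond stability, we first describe how it can fail.

**Definition 4.1 (gap).** A *filtration* of a set $X$ is an increasing family $(X_i)_{i<\delta}$ with union $X$, where $\delta$ is a limit ordinal. It is *continuous* if $X_i=\bigcup_{j<i}X_j$ for every non-successor $i$.

A *gap* is a filtration of $X$ together with $P\le Q$ in $\mathbb E_X$ such that $P{\restriction}X_i=Q{\restriction}X_i$ for all $i$. It is *proper* if $P\ne Q$.

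**Lemma 4.2.** *The union of a filtration is a stable colimit iff the filtration carries no proper gap. Moreover, $p$ has stable chain colimits iff $\mathbb E_\emptyset$ is a singleton and there is no proper gap.*

The proof is in Appendix B.2. Our new condition allows proper gaps, but restricts how a copy of $P$ and a copy of $Q$ may overlap.

**Definition 4.3 (splitting, threshold).** A gap $(P\le Q,(X_i)_{i<\delta})$ *splits over* $A\subseteq X$ if there are a gap $(P'\le Q',(X'_i)_{i<\delta})$ on a set $X'$ and injections $l,r\colon X\to X'$ such that

- $l$ and $r$ agree on $A$, and both map each $X_i$ into $X'_i$;
- $l^*P'=P$ and $l^*Q'=r^*P'=r^*Q'=Q$.

A *threshold* is an index $i$ such that the gap splits over $X_i$ but not over $X_{i+1}$.

**Theorem 4.4 (coincidence from thresholds).** *Suppose that $\mathbb E_\emptyset$ is a singleton, and that every proper gap with a continuous filtration has a threshold. Then $p$ has the strong coincidence property.*

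Under stability the threshold condition is vacuous.

*Proof.* Let $\dot F$ be an embedding-preserving lifting of a functor $F$ with an initial algebra. By Lem. 2.4 we assume that $F$ preserves injections. Let its initial chain converge in $\lambda$ steps.

For a fixed point $N$ of $\alpha_{\lambda,\lambda+1}^*\dot F$, put $N_i=\alpha_{i,\lambda}^*N$. Preservation of embeddings gives $\dot FN_i=\alpha_{i+1,\lambda+1}^*\dot FN$. Hence
$$N_{i+1}=\dot FN_i\quad(i<\lambda),\qquad N_i=\alpha_{i,i+1}^*\dot FN_i\quad(i\le\lambda).\tag{4}$$

Suppose that the least fixed point $M$ differs from the greatest fixed point $N$. Let $\delta\le\lambda$ be least with $M_\delta\ne N_\delta$. It is a limit ordinal, by (4) and the assumption on $\mathbb E_\emptyset$. So $P=M_\delta$ and $Q=N_\delta$ form a proper gap on $X=W_\delta$, continuously filtered by the images $X_i$ of the $W_i$. The injection $c=\alpha_{\delta,\delta+1}$ satisfies
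$$c^*\dot FP=P,\qquad c^*\dot FQ=Q,\qquad c(X_{j+1})=FX_j\quad(j<\delta).$$

We show that this gap has no threshold. Let $(P'\le Q',(X'_j)_j,l,r)$ be a splitting over $X_i$. Filter $X''=\bigcup_jFX'_j$ by the sets $FX'_j$. Let $P''$ and $Q''$ be the restrictions of $\dot FP'$ and $\dot FQ'$ to $X''$. They form a gap, because $\dot F$ preserves embeddings.

The injections $l''=Fl\circ c$ and $r''=Fr\circ c$ map each $X_j$ into $FX'_j$. We have
$$(l'')^*P''=c^*\dot F(l^*P')=c^*\dot FP=P,$$
and the other three equations follow in the same way. Finally, $Fl$ and $Fr$ agree on $FX_i$, so $l''$ and $r''$ agree on $X_{i+1}$. Thus the gap splits over $X_{i+1}$. It has no threshold, contrary to the hypothesis. ∎

For an example, consider *partial deterministic transition systems* with countably many labels, carried by sets with an equivalence relation. An object of $\mathbf{PTS}$ above $X$ is an equivalence relation $\sim$ on $X$ together with a relation $R\subseteq X\times X^{\mathbb N}$. Extending $\sim$ pointwise to sequences, we require:

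- **(T1)** if $(x,s)\in R$, $x\sim y$ and $s\sim t$, then $(y,t)\in R$;
- **(T2)** if $(x,s),(y,t)\in R$ and $x\sim y$, then $s\sim t$.

These conditions are preserved by intersections and inverse images. Hence $\mathbf{PTS}$, ordered by inclusion, is a $\mathbf{CLat}_\wedge$-fibration.

**Proposition 4.5.** *$\mathbf{PTS}$ has the strong coincidence property, but does not have stable chain colimits.*

*Proof.* Filter $\mathbb N$ by its finite initial segments and let $\sim$ be equality. The relations $\emptyset$ and $\{(0,\mathrm{id}_{\mathbb N})\}$ form a proper gap. So stability fails.

The fibre over $\emptyset$ is a singleton. Consider any gap $P\le Q$. The two objects have the same relation $\sim$, since any two points lie in some $X_i$. Put
$$D=\{x\mid (x,s)\in R_Q\setminus R_P\text{ for some }s\}.$$
Let $\langle A\rangle$ be the set of points reachable from $A$ by finitely many steps, each of which follows $\sim$ or goes from $x$ to an entry of some $s$ with $(x,s)\in R_Q$. We claim:
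$$\text{the gap splits over }A\iff\langle A\rangle\cap D=\emptyset.\tag{5}$$

Given a splitting, let $\sim'$ be the common equivalence relation of $P'$ and $Q'$. The set $C=\{x\mid lx\sim'rx\}$ contains $A$ and is closed under $\sim$. It is closed under transitions by (T2) in $Q'$. So it contains $\langle A\rangle$. If $x\in C$ and $(x,s)\in R_Q$, then $(rx,rs)\in R_{P'}$. By (T1), $(lx,ls)\in R_{P'}$, and hence $(x,s)\in R_P$. Thus $C\cap D=\emptyset$.

Conversely, suppose that $C=\langle A\rangle$ misses $D$. Glue two copies of $X$ along $C$ to form $X'$, with injections $l,r$. Put
$$X'_i=l(X_i)\cup r(X_i),\qquad {\sim'}=l({\sim})\cup r({\sim}),$$
$$R_{P'}=l(R_P)\cup r(R_Q),\qquad R_{Q'}=l(R_Q)\cup r(R_Q).$$
Since $C$ is a union of $\sim$-classes, $\sim'$ is an equivalence relation, and each copy is a union of its classes. Transitions of $Q$ from $C$ stay in $C$ and belong to $P$. So the transitions from a point of either copy are exactly those contributed by that copy. This gives (T1), (T2) and the four equations of Def. 4.3.

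Every transition in $R_{Q'}\setminus R_{P'}$ is the $l$-image of one in $R_Q\setminus R_P$. Since $l^{-1}(X'_i)=X_i$, it lies within no $X'_i$. Hence $P'\le Q'$ is a gap, and (5) holds.

For a proper gap $D$ is nonempty, so there is a least $j$ with $\langle X_j\rangle\cap D\neq\emptyset$. The operator $\langle-\rangle$ preserves unions. If the filtration is continuous, $j$ is therefore a successor, and its predecessor is a threshold by (5). Thm. 4.4 applies. ∎

## 5 Stable Chain Colimits from the IF/I Coincidence

By Prop. 4.5, the unrestricted converse of [11, Thm. 4.4] is false. We prove two converses that do hold.

**Definition 5.1.**

1. $p$ is *closed* if a function $h\colon|Q|\to|Z|$ is a morphism whenever there are a filtration $(X_i)_i$ of $|Q|$ and morphisms $h_i\colon Q\to Z$ with $h_i=h$ on $X_i$.
2. $p$ has *amalgamation* if every family of spans of embeddings $P\leftarrow A_i\to Q_i$ can be completed to commuting squares by one embedding $P\to Z$ and morphisms $Q_i\to Z$.
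3. A *separation* assigns an equivalence relation $\sim_S$ on $|S|$ to each object $S$. Morphisms must preserve these relations, and cartesian morphisms must reflect them. Each $S$ must have the form $e^*\bar S$, where $e$ is the quotient map of $\sim_S$. An object $S$ is *separated* if $\sim_S$ is equality.

Amalgamation holds if every object embeds into one that is injective with respect to embeddings. For topological and measurable spaces, indistinguishability by open or measurable sets is a separation.

**Theorem 5.2 (converse).**

1. *Suppose that $p$ has the strong coincidence property, or has both the coincidence property and a separation. Then $\mathbb E_\emptyset$ is a singleton and $p$ is closed.*
2. *Suppose that $p$ has amalgamation, or that substitution preserves joins of nonempty chains. Then $p$ has the strong coincidence property iff it has stable chain colimits. If $p$ also has a separation, both are equivalent to the coincidence property.*

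The second alternative in item 2 is among the assumptions of [11, Thm. A.1]. The next theorem needs no side condition.

**Theorem 5.3 (hereditary converse).** *For every $\mathbf{CLat}_\wedge$-fibration $p$ over $\mathbf{Set}$, the following are equivalent.*

1. *$p$ has stable chain colimits.*
2. *For every complete lattice $\Omega$, every subfibration of $p\times d^\Omega\times\mathbf{ERel}$ has the coincidence property.*

We prove the two theorems in the rest of this section.

### 5.1 A Polynomial Functor from a Filtration

Given a filtration $(X_i)_{i<\delta}$ of $X$, let $\rho(x)$ be the least $i$ with $x\in X_i$, and put $X_{<i}=\bigcup_{j<i}X_j$. Define
$$FY=\coprod_{x\in X}Y^{X_{<\rho(x)}},\qquad\gamma\colon X\to FX,\quad\gamma(x)=(x,\text{inclusion}).\tag{6}$$
The functor $F$ is polynomial, so it preserves injections and has an initial algebra $\beta$. The coalgebra $\gamma$ is recursive: the equation $h(x)=a(x,h{\restriction}X_{<\rho(x)})$ has a unique solution, by recursion on $\rho(x)$.

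A *failure* for a lifting $\dot F$ of this $F$ consists of $Q\in\mathbb E_X$ and an algebra $a\colon\dot FZ\to Z$ such that

- $\gamma$ is a morphism $Q\to\dot FQ$;
- the solution of $h=a\circ Fh\circ\gamma$ is not a morphism $Q\to Z$.

**Lemma 5.4.** *A lifting with a failure does not satisfy the IF/I coincidence.*

*Proof.* Assume the coincidence. Let $s\colon X\to\mu F$ solve $s=\beta\circ Fs\circ\gamma$. Then $\beta^{-1}s=Fs\circ\gamma$ is a morphism $Q\to\dot F(s_*Q)$. By adjunction, $s_*Q\le(\beta^{-1})^*\dot F(s_*Q)$. Finality gives $s_*Q\le\mu\dot F$, so $s$ is a morphism $Q\to\mu\dot F$. Its composite with the algebra morphism $\mu\dot F\to Z$ solves the equation for $h$. So $h$ is a morphism, a contradiction. ∎

**Proposition 5.5.** *Let $h$, $(h_i\colon Q\to Z)_i$ and $(X_i)_{i<\delta}$ witness that $p$ is not closed. Then the functor (6) has an embedding-preserving lifting with a failure on $Q$ and $Z$.*

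*Proof.* Let $S$ lie above $Y$. A *bar* for $S$ is a set $B$ of pairs $(i,w)$, with $i<\delta$ and $w\colon X_{<i}\to Y$, such that every morphism $s\colon Q\to S$ has $(i,s{\restriction}X_{<i})\in B$ for some $i$. Define $H_B\colon FY\to|Z|$ by
$$H_B(x,w)=\begin{cases}h_i(x)&\text{for the least }i\le\rho(x)\text{ with }(i,w{\restriction}X_{<i})\in B,\\ h(x)&\text{if there is no such }i.\end{cases}$$
Put
$$\dot FS=\bigwedge_{B\text{ a bar for }S}H_B^*Z.$$

*Functoriality.* Let $g\colon S\to S'$ be a morphism and $B'$ a bar for $S'$. Then $g^{-1}B'=\{(i,w)\mid(i,gw)\in B'\}$ is a bar for $S$, and $H_{g^{-1}B'}=H_{B'}\circ Fg$. Hence $\dot FS\le(Fg)^*\dot FS'$.

*Embeddings.* Let $g$ be an embedding, regarded as an inclusion $Y\subseteq|S'|$, and let $B$ be a bar for $S$. Form $B'$ by adding to $B$ all $(i,w)$ such that $w$ takes a value outside $Y$. A morphism $Q\to S'$ either factors through $S$ or takes such a value. So $B'$ is a bar for $S'$, and $g^{-1}B'=B$. Hence $\dot FS=(Fg)^*\dot FS'$.

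*The coalgebra.* Let $B$ be a bar for $Q$, and let $i$ be least with $(i,\mathrm{id}_X{\restriction}X_{<i})\in B$. If $\rho(x)\ge i$, then $H_B\gamma(x)=h_i(x)$. Otherwise $x\in X_i$ and $H_B\gamma(x)=h(x)=h_i(x)$. So $H_B\gamma=h_i$ is a morphism. As $B$ was arbitrary, $\gamma$ is a morphism $Q\to\dot FQ$.

*The algebra.* Since $h$ is not a morphism, $B_0=\{(i,w)\mid w\ne h{\restriction}X_{<i}\}$ is a bar for $Z$. So $a=H_{B_0}$ is a morphism $\dot FZ\to Z$. It satisfies $a\circ Fh\circ\gamma=h$, which completes the failure. ∎

**Lemma 5.6.** *Suppose that $p$ has a separation. If an embedding-preserving lifting has a failure with $Z$ separated, then some fibred lifting of the same functor has a failure.*

The proof, in Appendix B.3, applies the lifting after passing to the separated quotient.

### 5.2 From Closedness to Stability

For a filtration of $X\ne\emptyset$, fix a retraction $r_k\colon X\to X$ onto each nonempty $X_k$.

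**Lemma 5.7.** *Let $p$ be closed, let $P\le Q$ be a gap on $X\ne\emptyset$, and let $H\colon|U|\to X$ be a function. If $r_kH$ is a morphism $U\to Q$ for all sufficiently large $k$, then $H$ is a morphism $U\to P$.*

*Proof.* Each such $r_kH$ factors through $Q{\restriction}X_k=P{\restriction}X_k$, so it is a morphism into $P$. It agrees with $H$ on $H^{-1}(X_k)$. These sets form a filtration of $|U|$, so closedness applies. ∎

*Proof of Thm. 5.2.* **Item 1.** For $F=\mathrm{Id}$ and $\dot F=\mathrm{Id}$, every element of $\mathbb E_\emptyset$ is a fixed point over $\mu F=\emptyset$. So $\mathbb E_\emptyset$ is a singleton.

If $p$ is not closed, Prop. 5.5 and Lem. 5.4 refute the strong coincidence property. Given a separation, we may first compose $h$ and the $h_i$ with the cartesian morphism $Z\to\bar Z$. The result still witnesses non-closedness. The object $\bar Z$ is separated, because this morphism is surjective and reflects $\sim$. Lem. 5.6 then refutes the coincidence property too.

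**Item 2.** By item 1, Cor. 3.3 and Lem. 4.2, it suffices to show that a closed $p$ has no proper gap. Let $P\le Q$ be a gap on $X$. We may assume $X\ne\emptyset$.

Suppose that $p$ has amalgamation. Apply it to the spans $P\leftarrow Q{\restriction}X_i\to Q$. We obtain an embedding $h\colon P\to Z$ and morphisms $h_i\colon Q\to Z$ that agree with $h$ on $X_i$. By closedness, $Q\le h^*Z=P$.

Suppose instead that substitution preserves joins of nonempty chains. Put
$$V=X+\coprod_{i<\delta}(X\setminus X_i).$$
Let $h\colon X\to V$ be the first injection. Let $h_i\colon X\to V$ agree with $h$ on $X_i$, and with the injection indexed by $i$ on $X\setminus X_i$. Put $Z_j=\bigvee_{i\le j}(h_i)_*Q$ and $Z=\bigvee_jZ_j$. By closedness,
$$Q\le h^*Z=\bigvee_jh^*Z_j.$$

Fix $j$, and take $k\ge j$ with $X_k\ne\emptyset$. Let $g_k\colon V\to X$ be $r_k$ on the first summand and the inclusion on the others. Then $g_kh_i=\mathrm{id}$ for $i\le j$, so $g_k$ is a morphism $Z_j\to Q$. Hence $r_k=g_kh$ is a morphism $h^*Z_j\to Q$. Lem. 5.7, with $H=\mathrm{id}$, gives $h^*Z_j\le P$. Therefore $Q\le P$. ∎

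### 5.3 The Hereditary Converse

A proper gap in a closed fibration also yields a failure, once points are given labels.

**Proposition 5.8.** *Let $p$ be closed, with a proper gap $P\le Q$ on $X$. Along some subfibration $q$ of $p\times d^{\mathcal PX}$, the functor (6) has an embedding-preserving lifting with a failure.*

*Proof.* An object of $p\times d^{\mathcal PX}$ above $Y$ is a pair $(S,\ell)$ with $\ell\colon Y\to\mathcal PX$. For $A\subseteq X$, call $s\colon A\to Y$ a *section* if $x\in\ell(s(x))$ for all $x\in A$. Call it *total* if $A=X$.

Let $q$ consist of the pairs with the following property: if one total section is a morphism $Q\to S$, then all are. This property is preserved by substitution and meets.

*The lifting.* Let $(S,\ell)$ be in $q$. Put $T=Q$ if some total section is a morphism $Q\to S$, and $T=P$ otherwise. Call $(x,w)\in FY$ *marked* if $w$ is a section. Put $\ell'(x,w)=\{x\}$ for marked elements, and $\ell'(x,w)=\emptyset$ for the others.

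Call $H\colon FY\to X$ *admissible* if $H(x,w)=x$ for all marked $(x,w)$. The projection $\pi(x,w)=x$ is admissible. Define
$$\dot F(S,\ell)=(S',\ell'),\qquad S'=\bigwedge_{H\text{ admissible}}H^*T.$$
Every total section $t$ of $\ell'$ satisfies $Ht=\mathrm{id}$ for admissible $H$. So $t^*S'=T$, independently of $t$, and $(S',\ell')$ belongs to $q$.

*Functoriality.* A morphism $g\colon(S_1,\ell_1)\to(S_2,\ell_2)$ sends sections to sections. Hence $T_1\le T_2$, the map $Fg$ preserves marked elements, and precomposition with $Fg$ preserves admissibility. So $Fg$ is a morphism.

*Embeddings.* If $g$ is an embedding, then $\ell'_1=\ell'_2\circ Fg$. Every admissible map on $FY_1$ extends, by $\pi$, to an admissible map on $FY_2$. It therefore suffices to prove
$$\bigwedge_HH^*T_2\le\bigwedge_HH^*T_1,\tag{7}$$
where $H$ ranges over the admissible maps on $FY_1$.

If $\ell_1$ has a total section, then $T_1=T_2$, because $(S_2,\ell_2)$ is in $q$ and $g$ is cartesian. Otherwise some $x_0$ occurs in no label of $Y_1$. Then every marked $(x,w)\in FY_1$ has $\rho(x)\le\rho(x_0)$. So $r_kH$ is admissible whenever $H$ is and $k\ge\rho(x_0)$. Lem. 5.7, applied to $U=\bigwedge_HH^*Q$, gives $U\le\bigwedge_HH^*P$. This implies (7).

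*The failure.* Put $\ell_0(x)=\{x\}$. Its only total section is the identity, so $(Q,\ell_0)$ and $(P,\ell_0)$ belong to $q$. They have $T=Q$ and $T=P$, respectively. Since $\gamma$ is a total section of $\ell'_0$, it is a coalgebra on $(Q,\ell_0)$. Since $\pi$ is admissible and preserves labels, it is an algebra on $(P,\ell_0)$. The solution of $h=\pi\circ Fh\circ\gamma$ is the identity, and $Q\not\le P$. ∎

*Proof of Thm. 5.3.* **1⇒2.** The conditions of Lem. 4.2 hold for $d^\Omega$ and $\mathbf{ERel}$. They pass to products and subfibrations. Apply Cor. 3.3.

**2⇒1.** Taking top elements in the last two factors exhibits $p$ as one of the subfibrations. The identity lifting then shows that $\mathbb E_\emptyset$ is a singleton.

Suppose that $p$ has a proper gap. Apply Prop. 5.8 if $p$ is closed, and Prop. 5.5 otherwise. In both cases we obtain a subfibration $q$ of some $p\times d^\Omega$, and an embedding-preserving lifting $\dot F$ along $q$ with a failure.

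Let $q^=$ consist of the pairs $(S,E)$ in $q\times\mathbf{ERel}$ where $E$ is an equivalence relation and $S=e^*\bar S$ for some $\bar S$ in $q$, with $e$ the quotient map of $E$. This class is closed under substitution, since $ef$ factors through the quotient by $f^{-1}E$. It is closed under meets, since the quotient by each $E_j$ factors through the quotient by $\bigcap_jE_j$. So $q^=$ is a subfibration, and the component $E$ is a separation on it.

The assignment $(S,E)\mapsto(\dot FS,{=})$ is a lifting along $q^=$. It preserves embeddings, because $\dot F$ does and $F$ preserves injections. Equipping the objects of our failure with equality gives a failure on separated objects. By Lem. 5.6 and 5.4, $q^=$ lacks the coincidence property, contrary to 2. So there is no proper gap, and Lem. 4.2 applies. ∎

**Remark 5.9.** Closedness together with a singleton fibre over $\emptyset$ is not sufficient for the coincidence property. Indeed, $\mathbf{PTS}$ is closed by Thm. 5.2. The subfibration $q^=$ constructed from it inherits both conditions, yet lacks the coincidence property.

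## 6 Application 1: Measurable and Topological Spaces

The forgetful functors from $\mathbf{Meas}$ and $\mathbf{Top}$ to $\mathbf{Set}$ are $\mathbf{CLat}_\wedge$-fibrations. Both have a separation and a singleton fibre over $\emptyset$. By items 2 and 3 below, neither has stable chain colimits, so the theorems of [11] apply to neither.

**Theorem 6.1.**

1. *Every embedding-preserving lifting of a finitary set functor to $\mathbf{Meas}$ satisfies the IF/I coincidence.*
2. *The coincidence fails for some fibred lifting to $\mathbf{Meas}$ of a polynomial functor with countable arities.*
3. *It fails for some fibred lifting to $\mathbf{Top}$ of a polynomial functor with finite arities.*

*Proof.* For 1, let $\sigma$-algebras $\Sigma\subseteq\Sigma'$ on $X$ have the same trace on each member of a filtration $(X_n)_{n<\omega}$. Given $A\in\Sigma'$, choose $B_n\in\Sigma$ with $B_n\cap X_n=A\cap X_n$. Then
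$$A=\bigcup_m\bigcap_{n\ge m}B_n\in\Sigma.$$
So no filtration of length $\omega$ carries a proper gap. Apply Lem. 4.2 and the finitary clause of Cor. 3.3.

For 2 and 3, we use Prop. 5.5, Lem. 5.6 and Lem. 5.4. In both cases $Z$ is the discrete two-point space.

For 2, let $Q$ be $\omega_1$ with the countable-cocountable $\sigma$-algebra, filtered by its proper initial segments $X_i$. Choose an uncountable $A\subseteq\omega_1$ with uncountable complement. Let $h$ and $h_i$ be the indicators of $A$ and $A\cap X_i$.

For 3, let $Q$ be the one-point compactification $\mathbb N\cup\{\infty\}$, filtered by $X_n=\{0,\dots,n-1,\infty\}$. Let $h$ and $h_n$ be the indicators of $\{\infty\}$ and $\{x\mid x\ge n\}$.

Both choices witness non-closedness. The arities in (6) are countable in the first case and finite in the second. ∎

## 7 Application 2: Containers and Equality Tests

**A Non-Posetal Fibration.** For a cocomplete category $\mathbb C$, the category $\mathbf{Fam}(\mathbb C)$ of set-indexed families is cocomplete. Its fibration over $\mathbf{Set}$ has stable chain colimits, because morphisms of families are specified pointwise, and any two representatives of a point of a chain colimit eventually agree.

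By Cor. 3.3, every embedding-preserving lifting of a set functor with an initial algebra has an initial algebra and satisfies the IF/I coincidence. Taking $\mathbb C=\mathbf{Set}^{\mathrm{op}}$ gives containers over $\mathbf{Set}$. Pradic and Price [13] treat fibred polynomial functors on containers over more general bases. Over $\mathbf{Set}$, our result requires neither polynomiality nor any continuity of the lifting.

**A Non-Fibred Lifting.** Let $FY=\Sigma_0+\Sigma_2\times Y^2$. Consider a bottom-up tree automaton with state set $K$ and transition function $\Delta$. Allow additional transitions $\Delta^=$ that may be used only when the two subtrees are equal, as in [5]. Extend both functions to sets of states by unions.

For $f\colon Y\to\mathcal PK$, put $(\dot Ff)(\sigma)=\Delta(\sigma)$ for $\sigma\in\Sigma_0$, and
$$(\dot Ff)(\sigma,y_1,y_2)=\Delta(\sigma,fy_1,fy_2)\cup\begin{cases}\Delta^=(\sigma,fy_1,fy_2)&\text{if }y_1=y_2,\\ \emptyset&\text{otherwise.}\end{cases}$$
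All functions preserve equality, and injections reflect it. So $\dot F$ is an embedding-preserving lifting along $d^{\mathcal PK}$, although it is in general not fibred.

The least fixed point assigns to each finite tree the states that runs can reach at its root. By Cor. 3.3, every invariant $f\le(\beta^{-1})^*\dot Ff$ lies below it. Thus invariants witness acceptance, as in [11, §7], also in the presence of equality tests.

## 8 Conclusions and Future Work

Given stability and convergence in the base, the IF/I coincidence needs no order structure and no continuity of substitution. It holds as soon as the lifted initial algebra exists. For $\mathbf{CLat}_\wedge$-fibrations over $\mathbf{Set}$, stability itself is not necessary. It is, however, the exact condition in the two classes of Thm. 5.2, and always the exact condition for the hereditary form of the coincidence.

We have not found an intrinsic characterization of the coincidence property for a single, arbitrary $\mathbf{CLat}_\wedge$-fibration. The strong property lies between the threshold condition and closedness. By Prop. 4.5 and Thm. 5.3, no characterization can be inherited both by subfibrations and by products with predicates and relations.

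## A Non-Examples for Thm. 3.1

**(H1) cannot be replaced by the existence of an initial algebra.** Let $\mathbb B$ be the ordinals with a top element $\infty$. Let $\mathbb E$ be the ordinals followed by two elements $\infty_0<\infty_1$, both lying above $\infty$. This $\mathbf{CLat}_\wedge$-fibration has stable chain colimits, since a set-indexed chain with colimit $\infty$ is eventually constant. Let $F$ and $\dot F$ act as successor on ordinals and fix the new elements. The lifting is fibred and $\mu F=\infty$, but there are two fixed points above $\infty$.

**(H2) cannot be omitted.** Lift $FY=1+Y$ to predicates by sending a nonempty predicate on $Y$ to $FY$, and the empty predicate to the empty one. Both $\emptyset$ and $\mathbb N$ are fixed points above $\mu F=\mathbb N$.

**(H3) cannot be reduced to its case $\delta=0$.** See item 3 of Thm. 6.1.

**Conditions (a)–(d) do not follow from (H1)–(H3).** Let $\mathbb E_Y$ consist of the functions $Y\to\mathbb N$ with finite range, ordered pointwise, with substitution by precomposition. Chain colimits are stable. The formula $\dot Ff=[0,f+1]$ defines a fibred lifting of $FY=1+Y$. A fixed point above $\mathbb N$ would be the identity function, whose range is infinite.

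## B Omitted Proofs

### B.1 Proof of Lem. 2.4

Injections with nonempty domain are split, so $F$ preserves them. If $F\emptyset=\emptyset$, there is nothing to change.

Assume $F\emptyset\ne\emptyset$. The maps $F(\emptyset\to Y)$ for $Y\ne\emptyset$ all have the same kernel, because any two nonempty sets admit maps in both directions. Let $F'\emptyset\subseteq F\emptyset$ be a set of representatives for this kernel, and put $F'Y=FY$ for $Y\ne\emptyset$. This defines a subfunctor $\sigma\colon F'\Rightarrow F$ that preserves injections.

Put $\dot F'P=\sigma_{pP}^*\dot FP$, choosing identities as cartesian liftings when $pP\ne\emptyset$. This is a lifting of $F'$, and it preserves embeddings by (F2).

Since $F'\emptyset\ne\emptyset$, every algebra of any of the four functors has a nonempty underlying set. Above nonempty sets the primed and unprimed functors agree. So they have the same algebras, and the same coalgebras above the inverse of an initial algebra.

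Finally, a filtered diagram of sets is either constantly empty or has a cofinal part consisting of nonempty sets. So $F'$ is finitary if $F$ is. ∎

### B.2 Proof of Lem. 4.2

Let $(\kappa_i\colon D_i\to X)_i$ be a colimit in $\mathbf{Set}$. Cocones from $(\kappa_i^*Q)_i$ to $Z$ correspond to functions $h\colon X\to|Z|$ with $\kappa_i^*Q\le\kappa_i^*h^*Z$ for all $i$. Hence the colimit is stable iff, for all $P,Q\in\mathbb E_X$,
$$(\forall i.\ \kappa_i^*Q\le\kappa_i^*P)\ \Longrightarrow\ Q\le P.\tag{8}$$
Replacing $P$ by $P\wedge Q$, we may restrict to $P\le Q$. For a filtration, (8) then says that there is no proper gap. For the empty chain, it says that $\mathbb E_\emptyset$ is a singleton.

It remains to derive (8) for all nonempty chains from the absence of proper gaps. An infinite set has a filtration by subsets of smaller cardinality. By induction on cardinality, two objects $P\le Q$ that agree on all finite subsets are therefore equal. The inclusion of a finite subset into the colimit of a nonempty chain factors through some $\kappa_i$. This gives (8). ∎

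### B.3 Proof of Lem. 5.6

Let $e\colon S\to\bar S$ be the cartesian quotient map. Any function $t$ with $et=\mathrm{id}$ satisfies $t^*S=t^*e^*\bar S=\bar S$. So $\bar S$ is unique, and $t\colon\bar S\to S$ is cartesian.

A morphism $g\colon S\to S'$ induces the morphism $\bar g=e'gt\colon\bar S\to\bar S'$. It satisfies $\bar ge=e'g$, because $g$ preserves $\sim$. If $g$ is cartesian, then so is $\bar g$. In that case $\bar g$ is also injective, because $g$ reflects $\sim$.

Put $\tilde FS=(Fe)^*\dot F\bar S$. For every morphism $g$,
$$(Fg)^*\tilde FS'=(Fe)^*(F\bar g)^*\dot F\bar S'\ \ge\ (Fe)^*\dot F\bar S=\tilde FS.$$
Equality holds if $g$ is cartesian, since $\bar g$ is then an embedding. So $\tilde F$ is a fibred lifting.

Since $e$ is a morphism, $\dot FS\le\tilde FS$. Equality holds when $S$ is separated, as $e$ is then invertible. Hence the coalgebra on $Q$ and the algebra on the separated object $Z$ are also a coalgebra and an algebra for $\tilde F$. They form a failure for $\tilde F$. ∎
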